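\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\gadget}[1]{\vspace{.5em}\noindent\textbf{#1}}

\title{Classical leakage resilience from percolation and distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the independent leakage model, also called the random probing model, every
wire of a circuit reveals its value with probability $p$. Lacerda, Renes and
Renner used fault-tolerant quantum computation to protect arbitrary circuits
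for $p<10^{-5}$, assuming leak-free random bits. Later compilers with gates of
fan-in two reach about $p=2^{-7}$. We give a compiler with such gates that is
secure for $p=0.28$. It has no leak-free components, and its overhead is
quasi-linear in the security parameter. We then show that with these gates
even a single bit cannot be stored securely when $p>0.403$. For circuits that
are linear in the secret, and given leak-free random bits, we determine the
threshold exactly: it is $1-1/\sqrt3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A security proof for an algorithm says little about a device whose power
consumption or radiation depends on the intermediate values of that algorithm.
The usual defence is \emph{masking}: each value is split into random shares,
and the device computes on the shares. Masking relies on the adversary's
measurements being imperfect, and the basic quantitative question is how
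imperfect they have to be.

Consider a key bit stored as the sum of $n$ shares. If each share is observed
with probability $p$, one measurement reveals the key with probability $p^n$,
which is small for every $p<1$. A device, however, is measured each time it is
used. The shares must therefore be refreshed, and the gates that refresh them
leak as well. The same is true of the gates that compute with the key. One
expects a \emph{threshold}: below some leakage rate more shares give more
security, and above it nothing helps.

We study this threshold in the setting of Lacerda, Renes and
Renner~\cite{LRR14}. Alice encodes a secret and places it in a compiled
circuit. Eve runs the circuit on inputs of her choice, and in every run she
sees each wire independently with probability $p$. She should learn nothing
beyond the outputs. By interpreting leakage as phase noise, \cite{LRR14}
derives a compiler with polylogarithmic overhead for $p<10^{-5}$
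(Corollary~1 there), and gives a rough estimate of $0.5\%$ for an optimized
version. That compiler assumes a leak-free source of random bits.

\subsection{Previous work}

Private circuits were introduced by Ishai, Sahai and Wagner~\cite{ISW03}. The
independent leakage model owes much of its importance to Duc, Dziembowski and
Faust~\cite{DDF14}, who reduced more general noisy leakage to it.
Ajtai~\cite{Ajt11} and Andrychowicz, Dziembowski and Faust~\cite{ADF16} showed
that some constant rate can be tolerated without leak-free components. Ananth,
Ishai and Sahai~\cite{AIS18} gave a simpler recursive construction, whose rate
is estimated at $2^{-26}$ in~\cite{BRT21}. They also showed that every $p<1$
can be tolerated if the gate set may depend on $p$. Their impossibility result
for a fixed gate set concerns \emph{leakage tolerance}, a stronger notion in
which the inputs are not encoded.

For gates of fan-in two, the best rates come from refinements of this
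recursion. For error $2^{-\kappa}$ per gate, Bela\"id \textit{et
al.}~\cite{BCPRT20} tolerate about $2^{-8}$ with overhead $O(\kappa^{7.5})$.
Bela\"id, Rivain and Taleb~\cite{BRT21} tolerate about $2^{-7.5}$ with overhead
$O(\kappa^{3.9})$, and a dynamic variant brings the exponent towards $1$ over
large fields~\cite{BRTV21}. Recent papers concentrate on concrete efficiency
and on the analysis of particular gadgets~\cite{BNR25,JMB26}. To our knowledge,
no rate appreciably above $2^{-7}\approx0.8\%$ has been proved for general
circuits with such gates at arbitrary security levels.

\subsection{Our contribution}

We work with the gates of~\cite{BCPRT20,BRT21} over $\F_2$, and prove three
results.
\begin{itemize}
\item Every circuit can be protected at every rate $p<p_0\approx0.283$, with no
  leak-free components (Theorem~\ref{thm:main}). For circuits of size at least
  $\kappa$ the overhead is $\kappa(\log\kappa)^{O(1)}$. With the reversible
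  gates of~\cite{LRR14} the same compiler tolerates $p=0.15$.
\item For $p>0.403$, a bit stored in $S$ wires can be recovered from the
  leakage of $O(\log S)$ rounds, however it is encoded and refreshed
  (Theorem~\ref{thm:attack}). The rate $p_0$ is therefore within a factor
  $1.5$ of the best possible.
\item Circuits that are linear in the secret can be protected for
  $p<(3-\sqrt5)/2\approx0.382$. With leak-free random bits their threshold is
  exactly $1-1/\sqrt3\approx0.423$ (Corollary~\ref{cor:exact}).
\end{itemize}

Like~\cite{LRR14}, we take our cue from quantum fault tolerance, but we borrow
an architecture instead of a threshold theorem. In magic state
distillation~\cite{BK05} one first makes the easy gates perfect and then uses
them to purify a noisy resource for the hard gate. Here the easy gates are the
linear ones. We protect them with a network that adds many bits and behaves as
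though each summand leaked with probability close to $p/(1-p)$, with nothing
else leaking (Section~\ref{sec:perc}). A single unprotected AND gate, connected
to three such networks, yields a leaky multiplication triple
(Section~\ref{sec:prog}). These triples can be purified as long as their two
factors retain more than one bit of entropy (Section~\ref{sec:gadgets}). This
last condition defines $p_0$.

Several ingredients are known. Summation with pairwise masks is due to
Chaum~\cite{Cha88}, and graph connectivity is used to analyze refreshing
in~\cite{ADF16,DFZ19}. Multiplication triples are due to Beaver~\cite{Bea91}.
Our first purification step is a symplectic relative of the hashing protocol
of~\cite{BDSW96} and of the correlation extractors of~\cite{GIMS15}. The second
is the standard use of packed secret sharing~\cite{FY92} as a
combiner~\cite{HIKN08}. Percolation is used to bound quantum thresholds from
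above in~\cite{Aha00,HN03}. What we add is the network, its analysis, and the
way it connects an unprotected gate to purification.

\section{Definitions}
\label{sec:def}

\subsection{Circuits and independent leakage}

Circuits consist of XOR and AND gates with two inputs, NOT gates, COPY gates
with one input and two outputs, constants, and RAND gates, which output a fresh
uniform bit. Every wire has one source and at most one destination. A value
that is used $f$ times thus occupies at least $2f-1$ wires. The \emph{size} of
a circuit is its number of wires. Sums of bits are taken modulo~$2$.

A circuit runs in rounds. In each round it reads a public input $x$ and its
current state, and produces a public output and the next state. The initial
state is the secret $y$.

In each round every wire leaks independently with probability $p$, where
$0<p<1$, and we write $q=1-p$. Eve learns which wires leaked and their values.
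A state wire is counted in the round that reads it. We say that random bits are
\emph{leak-free} if the wire from a RAND gate to the next gate in the same
round never leaks. We assume this only where we say so.

\subsection{Leakage resilience}

\begin{definition}
\label{def:lr}
A circuit $\overline\C$ with a randomized encoder $\Enc$ is a
\emph{$(p,\varepsilon)$-leakage-resilient implementation} of $\C$ if, for
every secret $y$, the following hold.
\begin{enumerate}
\item $\overline\C$ started in the state $\Enc(y)$ has exactly the
  input--output behaviour of $\C$ started in the state $y$.
\item For every Eve who chooses inputs adaptively for $T$ rounds, the outputs
  and leakage of $\overline\C$ are within statistical distance $T\varepsilon$
  of the outputs of $\C$ together with simulated leakage. The simulator does
  not depend on $y$, and sees only the inputs and outputs so far.
\end{enumerate}
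\end{definition}

These correspond to the two conditions of~\cite[Definition~1]{LRR14}, with the
number of rounds made explicit. The stateless setting of~\cite{AIS18,BCPRT20}
is the case of one round, with the encoded inputs and outputs regarded as
state.

\subsection{Register programs}

We compile through an intermediate language. A \emph{register program} also
runs in rounds. It holds secret one-bit \emph{registers}, and \emph{public
bits}, which include its input and output. It may apply any deterministic gate
to public bits, and it has four instructions.
\begin{description}
\item[Random] writes a uniform bit to a new register.
\item[Linear] writes $\lambda a+\mu b+\nu$ to a new register, where $a,b$ are
  registers and $\lambda,\mu,\nu$ are public bits.
\item[Open] turns the value of a register into a public bit.
\item[Triple] writes $a$, $b$ and $ab$ to three new registers, with $a,b$
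  uniform and independent. Each of the three values may be \emph{exposed} to
  Eve.
\end{description}
A register is read at most twice, and no later than the round after it is
written. This costs only a constant factor, because Linear can copy a register.
The \emph{length} of a program is its number of instructions and public gates
per round. Its \emph{transcript} consists of the public bits and the positions
and values of the exposed bits.

\section{Independent leakage and percolation}
\label{sec:perc}

Our basic component is a \emph{summation network}, which takes bits
$z_1,\dots,z_m$ and publishes their sum. We take $m$ even, adding an input
fixed to $0$ if necessary.

For each $j$, take a complete binary tree with $D$ levels of XOR gates. It has
one root wire, called the \emph{port}, and $L=2^D$ leaf wires. One leaf is
called the \emph{outlet}, and all gates of the tree are oriented towards it.
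The port is thus an input, and it carries $z_j$. The remaining $m(L-1)$ leaves
of the $m$ trees are paired by a uniformly random matching, chosen by the
compiler. Each pair is fed by a \emph{link}, which is a RAND gate followed by a
COPY gate. The outlets are treated as public and are added up. Every link bit
occurs twice, so the result is $\sum_j z_j$. For constant $D$ the network has
size $O(m)$ and depth $O(\log m)$.

\begin{rmk}
\label{rmk:reverse}
A port can be \emph{reversed}: orient its tree towards the port, feed the
outlet with a fresh random bit, and publish a copy of that bit. The port is now
an output. An XOR gate imposes the same relation on its three wires in every
orientation. Hence the wire values have the same joint distribution as for an
ordinary port carrying a uniform bit that is independent of the link bits.
\end{rmk}

Fix the matching and the set of leaking wires. A set $J$ of ports is
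\emph{protected} if the joint distribution of the leaked values and the outlets
depends on $z$ only through $\sum_j z_j$ and $(z_j)_{j\notin J}$. Subsets of a
protected set are protected.

\begin{lemma}
\label{lem:network}
Let $r=q$, or $r=1$ if random bits are leak-free. Suppose that either
\begin{enumerate}
\item[(a)] $q>1/\sqrt2$ and $0<h<1-p/q$, or
\item[(b)] $q^2(2+r)>1$ and $h>0$ is a small enough constant depending on $p$.
\end{enumerate}
Then there is a constant $D$ with the following property. Given the matching
and the set of leaking wires, one can sample a set $J$ that contains each port
independently with probability $h$, and that is protected except with
probability $e^{-\Omega(m)}$. Both probabilities are over the matching, the
leakage and the sampling.
\end{lemma}

\begin{proof}
\emph{Clusters.} The wire from the RAND gate of a link to its COPY gate stays
secret with probability $r$. We may assume that this happens exactly when two
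independent coins of success probability $\sqrt r$ both succeed, one attached
to each leaf of the link. Call a leaf other than an outlet \emph{sound} if its
coin succeeds and its wire does not leak. Two sound leaves of a tree belong to
the same \emph{cluster} if no wire on the path between them leaks. Every
unsound leaf other than an outlet is a cluster by itself. A cluster of sound
leaves is \emph{attached} if no wire on the path from it to the port leaks, the
port included. Each tree has at most one attached cluster.

Let $\Gamma$ be the multigraph whose vertices are the clusters and whose edges
are the links. The matching is independent of the clusters, so $\Gamma$ is a
configuration multigraph in which the degree of a cluster is its size. Let $H$
be a largest set of ports whose attached clusters lie in one component of
$\Gamma$, with ties broken uniformly at random.

\emph{The set $H$ is protected.} Let $j,j'\in H$, and take a simple path in
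$\Gamma$ between their attached clusters. Its inner vertices have at least two
leaves, so all leaves used by the path are sound. Flip $z_j$, $z_{j'}$ and the
bits of the links on the path. For each cluster on the path this flips two ends
of a tree, and with them exactly the wires between those ends. None of the
flipped wires leaks, and none is an outlet. Since the flip permutes the
assignments to the link bits, it leaves the distribution of the leaked values
and outlets unchanged. Such flips generate all changes to $z$ that are
supported on $H$ and preserve the sum.

\emph{From $H$ to $J$.} We show below that, for a constant $\delta>0$,
\begin{equation}
\label{eq:size}
\Pr\bigl[\,|H|<(h+\delta)m\,\bigr]\le e^{-\Omega(m)}.
\end{equation}
List the ports of $H$ in random order, followed by the other ports in random
order. The distribution of $H$ is invariant under permutations of the ports, so
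this list is a uniformly random permutation. Draw an independent binomial
variable $M$ with parameters $m$ and $h$, and let $J$ consist of the first $M$
ports in the list. Then $J$ has the required distribution. By \eqref{eq:size}
and Hoeffding's inequality, $J\subseteq H$ except with probability
$e^{-\Omega(m)}$.

\emph{Proof of \eqref{eq:size} in case (a).} Put $\delta=(1-p/q-h)/6$, and call
an attached cluster \emph{large} if it has at least $(4/\delta)\sqrt L$ leaves.
If the port does not leak, the wires connected to it by non-leaking wires form
a Galton--Watson process with offspring distribution $\mathrm{Bin}(2,q)$. Its
extinction probability is the smaller root of $\xi=(p+q\xi)^2$, namely
$p^2/q^2$. On survival, generation $D$ has size of order $(2q)^D$
(Appendix~\ref{sec:app}), and $2q>\sqrt2$. Removing the outlet and the leaves
with failed coins does not change this order. So as $D\to\infty$, the
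probability that a tree has a large cluster tends to
\[
q\,(1-p^2/q^2)=1-p/q .
\]
Fix $D$ for which this probability is at least $1-p/q-\delta$. Except with
probability $e^{-\Omega(m)}$ there are at least $(1-p/q-2\delta)m$ large
clusters.

Consider a split of the large clusters into two parts, each with at least
$\delta m$ members. Mark $k=\lceil4m\sqrt L\,\rceil$ leaves in each part. Now
reveal, $\lfloor k/2\rfloor$ times, the partner of a marked leaf of the first
part whose partner is not yet known. Such a leaf always exists, and at least
$k/2$ marked leaves of the second part are always still unpaired. The
probability that no link joins the two parts is therefore at most
\[
\Bigl(1-\frac{k}{2mL}\Bigr)^{\lfloor k/2\rfloor}
\le e^{-k^2/(6mL)}\le e^{-2m}.
\]
There are at most $2^m$ splits, so except with probability $e^{-m}$ every one
of them is crossed by a link.

In that case some component contains all but $3\delta m$ of the large clusters.
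Indeed, if a component contains at least $\delta m$ of them, fewer than
$\delta m$ lie outside it. If no component does, there are fewer than
$3\delta m$ large clusters in all, since otherwise collecting components
greedily would give an uncrossed split. Hence
$|H|\ge(1-p/q-5\delta)m=(h+\delta)m$.

\emph{Proof of \eqref{eq:size} in case (b).} For a given leaf and $1\le i\le D$,
there are $2^{i-1}$ leaves whose path to it has $2i$ wires. Allowing for the
outlet, the expected number of other leaves in the cluster of a uniformly
chosen non-outlet leaf is
\[
\frac{L-2}{L-1}\;r\sum_{i=1}^{D}2^{i-1}q^{2i}.
\]
As $D\to\infty$ this tends to $rq^2/(1-2q^2)$, or to infinity if $2q^2\ge1$. By
(b) we can fix $D\ge2$ for which it exceeds $1$. This is the Molloy--Reed
condition for the limiting degree distribution of $\Gamma$.

The trees are independent and have constant size. So except with probability
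$e^{-\Omega(m)}$, the empirical degree distribution is as close to its limit as
we wish, and there are $\Omega(m)$ attached clusters of each size
$1,\dots,L-1$. By the theorem of Bollob\'as and Riordan
(Appendix~\ref{sec:app}), the largest component of $\Gamma$ then has
$\Omega(m)$ vertices except with probability $e^{-\Omega(m)}$. For some $d$, it
contains $\Omega(m)$ clusters of size $d$. Clusters of equal size play
symmetric roles in the matching. Given their number, the clusters of size $d$
in the largest component thus form a uniformly random subset of all clusters of
that size. By Hoeffding's inequality for sampling without replacement, and a
union bound over $d$, $\Omega(m)$ of them are attached except with probability
$e^{-\Omega(m)}$. This gives \eqref{eq:size} for small enough $h$ and $\delta$.
\end{proof}

\section{From programs to circuits}
\label{sec:prog}

We now turn a register program into a circuit whose leakage reveals no more
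than the transcript. Write $\omega$ for the random choices made by the
compiler. The \emph{pattern} of a round consists of the set of leaking wires
and the sets $J$ that Lemma~\ref{lem:network} assigns to the networks in the
circuit. Given $\omega$, the patterns of different rounds are independent and
identically distributed, and they do not depend on any wire values.

\begin{theorem}
\label{thm:prog}
Let $p$ and $h$ be as in Lemma~\ref{lem:network}, and let $n$ be large enough.
A register program of length $N$ can be compiled into a circuit of size $O(Nn)$
with the same input--output behaviour, whose depth is $O(\log n)$ times that of
the program, such that the following hold.
\begin{enumerate}
\item The pattern of a round determines which bits are exposed. Over the choice
  of $\omega$ and the pattern, these events are independent and have
  probability $1-h$.
\item There is a function $\varepsilon_1$ with
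  $\E\,\varepsilon_1(\omega)\le Ne^{-\Omega(n)}$ such that, for every $\omega$,
  the leakage of $T$ rounds can be simulated round by round from the patterns
  and the transcript, with error at most $(T+1)\varepsilon_1(\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Construction.} A register $w$ is represented as $w=w_0+w_1+\dots+w_n$.
The \emph{shares} $w_1,\dots,w_n$ come from fresh RAND gates, and the
\emph{offset} $w_0$ is treated as public. The encoder represents each bit of
the secret in the same way. Every network below has its own independent
matching, and $i$ ranges over $1,\dots,n$.
\begin{itemize}
\item For Random, the offset is a fresh random bit.
\item For Linear, a network adds the $3n$ bits $\lambda a_i$, $\mu b_i$ and
  $w_i$. If its result is $\sigma$, we set
  $w_0=\sigma+\lambda a_0+\mu b_0+\nu$.
\item For Open, a network adds the shares, and the offset is added to the
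  result.
\item For Triple we use three networks. Each has $n$ ports for the shares of
  one new register, and one extra port. The extra ports of the first two
  networks are reversed, and they are the input wires of an AND gate. The
  output wire of that gate is the extra port of the third network. The three
  results are the offsets.
\end{itemize}
By Remark~\ref{rmk:reverse}, the last construction writes $(a,b,ab)$ with $a,b$
uniform. We declare one of these bits exposed if its extra port is not in $J$.
This proves the first claim. Correctness, size and depth are immediate.

\emph{Safe shares.} A share feeds at most three ports, and it travels on $O(1)$
wires outside the networks. Call it \emph{safe} if those ports belong to their
sets $J$ and none of those wires leaks. The shares of a register are safe
independently, each with probability at least $h^3q^{O(1)}$. Call the patterns
\emph{regular} if every set $J$ is protected and every register has a safe
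share.

Let $\varepsilon_1(\omega)$ be the probability, given $\omega$, that this fails
for a network used or a register written in a given round. By
Lemma~\ref{lem:network} and a union bound,
$\E\,\varepsilon_1\le Ne^{-\Omega(n)}$. Counting also the registers of the
initial state, the failure probability over $T$ rounds is at most
$(T+1)\varepsilon_1(\omega)$. The simulator looks at patterns one round ahead,
so it knows which shares of a register are safe when the register is written.

\emph{Simulation.} Fix $\omega$ and regular patterns, and designate one safe
share in each register. When a register is written, its shares are uniform and
independent of its value and of the past, and the offset completes the sum.
Equivalently, the offset and the $n-1$ undesignated shares are uniform and
independent of the value and the past, and the designated share completes the
sum. The simulator can therefore draw the offset and the undesignated shares
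itself.

It then knows the result of every network, because the result is determined by
offsets and public bits. It also knows the value at every port outside $J$.
Such a port carries an undesignated share (possibly multiplied by a public
bit), a constant, or an exposed bit. Given the values at all ports, the
networks are independent. Since each $J$ is protected, the simulator obtains
the correct distribution of leaked values and outlets by evaluating each
network on any input consistent with what it knows. Every other leaking wire
carries an undesignated share or a function of outlets, offsets and public
bits. The simulation is thus exact for regular patterns.
\end{proof}

\section{Leakage-resilient gadgets}
\label{sec:gadgets}

It remains to multiply secret bits using only the four instructions. Suppose
that each bit of a triple $(a,b,ab)$ is exposed independently with probability
$\alpha$. Given the exposed bits, $(a,b)$ is uniform on a subset of $\F_2^2$.
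Its conditional entropy is $2$ if nothing is exposed, and $1$ if only one
factor is. It is $\frac34\log_23$ if only the product is exposed, $\frac12$ if
the product and one factor are, and $0$ if both factors are. The average is
\begin{equation}
\label{eq:phi}
\Phi(\alpha)=2(1-\alpha)^3+\bigl(2+\tfrac34\log_23\bigr)\alpha(1-\alpha)^2
+\alpha^2(1-\alpha).
\end{equation}
This function decreases from $2$ to $0$ on $[0,1]$. Define $p_0$ by
\[
\Phi\Bigl(\frac{p_0}{1-p_0}\Bigr)=1 .
\]
For $p=0.28$ we have $p/q=7/18$, and $\log_23>3/2$ gives
$\Phi(7/18)>(2662+2646+539)/5832>1$. Also $\Phi(2/5)<1$. Hence
$0.28<p_0<2/7<1-1/\sqrt2$. More precisely, $p_0\approx0.283$.

\begin{theorem}
\label{thm:main}
For every $p<p_0$ there is an efficient randomized compiler that, given a
circuit $\C$ of size $s$ and depth $d\ge1$ and a security parameter
$\kappa\ge4$, outputs a circuit $\overline\C$ of
\[
\text{size }\ (s+\kappa)\,\kappa\,(\log\kappa)^{O(1)}
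\qquad\text{and depth }\ d\,(\log\kappa)^{O(1)} .
\]
With probability at least $1-2^{-\kappa}$ over the compiler's choices,
$\overline\C$ is a $(p,s2^{-\kappa})$-leakage-resilient implementation of $\C$.
The encoder splits each secret bit into $O(\kappa)$ XOR shares, and no
leak-free components are used.
\end{theorem}

For error $\varepsilon$ per round one takes $\kappa=\lceil\log_2(s/\varepsilon)\rceil$.
We call $\C$ \emph{linear in the secret} if each of its AND gates has an input
that is computed from the public input $x$ alone. An example is the memory that
keeps a bit $y$ and outputs $x\wedge y$.

\begin{theorem}
\label{thm:linear}
For circuits that are linear in the secret, Theorem~\ref{thm:main} holds for
every $p<(3-\sqrt5)/2$, and with size $O(s\kappa)$. With leak-free random bits
it holds, with the same size, for every $p<1-1/\sqrt3$.
\end{theorem}

We first describe three gadgets, written as register programs. All triples in
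them satisfy $c=ab$ exactly, so only their secrecy is at issue. The \emph{view}
of a gadget consists of its transcript, its part of the pattern, and its part
of $\omega$.

\gadget{Multiplication.} To multiply registers $u$ and $v$ using a triple
$(a,b,c)$, open $u'=u+a$ and $v'=v+b$, and compute
\[
uv=c+u'b+v'a+u'v'
\]
with Linear instructions~\cite{Bea91}. If $(a,b)$ is uniform and independent of
everything else, so are the two opened bits.

\gadget{Hashing.} The second gadget makes one nearly secret triple from $\ell$
leaky ones.

\begin{lemma}
\label{lem:hash}
Suppose that bits are exposed independently with probability $\alpha$, where
$\Phi(\alpha)>1$. There is a program of length $O(\ell^2)$ that outputs a
triple and has the following property. Outside a \emph{bad} event of
probability $2^{-\Omega(\ell)}$, the two factors are uniform and independent of
the view.
\end{lemma}

\begin{proof}
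Generate triples $(a_i,b_i,c_i)$ for $i=1,\dots,\ell$. Put
$X=(a_1,b_1,\dots,a_\ell,b_\ell)$ and $Q(X)=\sum_i a_ib_i$. The form
$Q(X+X')+Q(X)+Q(X')$ is bilinear, alternating and nondegenerate. The compiler
chooses a uniformly random symplectic basis $e_1,f_1,\dots,e_\ell,f_\ell$ for
it. Writing $X=\sum_j(u_je_j+v_jf_j)$, we have
\begin{equation}
\label{eq:quad}
\sum_i c_i=Q(X)=\sum_j u_jv_j+\sum_j\bigl(u_jQ(e_j)+v_jQ(f_j)\bigr).
\end{equation}
The program computes the $u_j$ and $v_j$, which are linear in $X$, and opens
$u_2,\dots,u_\ell$. After that, every term of \eqref{eq:quad} other than
$u_1v_1$ is a register with a public coefficient. So the program can compute
$u_1v_1$ with Linear instructions, and it outputs $(u_1,v_1,u_1v_1)$.

The linear map $X\mapsto(u_1,\dots,u_\ell,v_1)$ has kernel spanned by
$f_2,\dots,f_\ell$. The symplectic group is transitive on nonzero vectors, so a
fixed nonzero vector lies in this kernel with probability
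\[
\frac{2^{\ell-1}-1}{2^{2\ell}-1}\le2^{-(\ell+1)} .
\]
The map is therefore a universal hash function with $\ell+1$ output bits.

Given the pattern, the matchings and the exposed bits, $X$ is uniform on a
product of $\ell$ subsets of $\F_2^2$. The logarithms of their sizes are
independent and have mean $\Phi(\alpha)$. Choose $\gamma>0$ with
$1+\gamma<\Phi(\alpha)$. By Hoeffding's inequality the product has at least
$2^{(1+\gamma)\ell}$ elements, except with probability $2^{-\Omega(\ell)}$. The
basis is independent of all this, so the leftover hash lemma applies. It shows
that the view $Z$, together with $U=(u_1,v_1)$, is within distance
$\eta=2^{-\Omega(\ell)}$ of $Z$ together with an independent uniform pair.

Finally, given $Z=z$ and $U=u$, declare the outcome good with probability
$\min_{u'}\Pr[z,u']/\Pr[z,u]$, and bad otherwise. Given a good outcome and $Z$,
the pair $U$ is uniform. A bad outcome has probability
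$\sum_z\bigl(\Pr[z]-4\min_{u'}\Pr[z,u']\bigr)\le4\eta$.
\end{proof}

\gadget{Batching.} Taking $\ell=\Theta(\kappa)$ would already give polynomial
overhead. The third gadget reduces the cost of a triple to $(\log\kappa)^{O(1)}$
instructions.

\begin{lemma}
\label{lem:batch}
Under the hypothesis of Lemma~\ref{lem:hash}, let $t\ge4$ be a power of two.
There is a program of length $t(\log t)^{O(1)}$ and depth $(\log t)^{O(1)}$
that outputs $t$ triples. Jointly with the view, they are within distance
$e^{-t/6}$ of $t$ uniform triples independent of each other and of the view.
\end{lemma}

\begin{proof}
Let $2^k=8t$, and store elements of $\F_{2^k}$ in $k$ registers. Fix distinct
field elements $\xi_1,\dots,\xi_t,\zeta_1,\dots,\zeta_{4t}$. Run the program of
Lemma~\ref{lem:hash} independently $4tk^2$ times, with $\ell=O(\log k)$ chosen
so that each run is bad with probability at most $1/(8k^2)$. Divide the outputs
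into $4t$ groups of $k^2$ triples.

Sample independent polynomials $f,g$ of degree less than $2t$, uniformly
subject to $f(\xi_j),g(\xi_j)\in\F_2$ for all $j$. To do so, choose random bits
for the values at the $\xi_j$ and random field elements for the values at
$\zeta_1,\dots,\zeta_t$, and interpolate. For each $i$, the product
$f(\zeta_i)g(\zeta_i)$ is a linear function of $k^2$ products of bits. Compute
these with the multiplication gadget, using the triples of group $i$. Since
$\deg fg<4t$, the values $f(\xi_j)g(\xi_j)$ can now be obtained by
interpolation. Output the triples $(f(\xi_j),g(\xi_j),f(\xi_j)g(\xi_j))$.
Interpolation and evaluation at fixed points are linear maps, and they have
circuits of the claimed size and depth (Appendix~\ref{sec:app}).

Call a group bad if one of its runs is bad. Groups are bad independently, each
with probability at most $1/8$. By the Chernoff bound, at most $t$ groups are
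bad except with probability $e^{-t/6}$. Condition on such a set of bad groups,
on the views of all runs, and on the triples of the bad groups. The bits opened
in the other groups are uniform and independent of $f$ and $g$. The bits opened
in the bad groups depend only on the values of $f$ and $g$ at no more than $t$
of the points $\zeta_i$. A polynomial of degree less than $2t$ can be
prescribed freely at $2t$ points, so those values are independent of the
outputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p<p_0$, we have $q>1/\sqrt2$ and $\Phi(p/q)>1$. Choose $\alpha>p/q$ with
$\Phi(\alpha)>1$, and use Lemma~\ref{lem:network}(a) with $h=1-\alpha$.

Let $t=\Theta(\kappa)$ be a power of two. In each round our program first runs
$\lceil s/t\rceil$ copies of Lemma~\ref{lem:batch}. It then evaluates $\C$ gate
by gate on registers, using the multiplication gadget with a fresh output of
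those copies for every AND gate. Finally it opens the outputs and copies the
next state into new registers. Its length is $N=(s+\kappa)(\log\kappa)^{O(1)}$
and its depth is $O(d)+(\log\kappa)^{O(1)}$. Theorem~\ref{thm:prog}, with
$n=\Theta(\kappa)$, gives a circuit of the stated size and depth, which is
correct for every $\omega$.

For fixed $\omega$, consider the pattern and the transcript of the first stage
of a round, together with the triples it produces. Let $\varepsilon_2(\omega)$
be the distance from the distribution in which these triples are replaced by
independent uniform ones. The view in Lemma~\ref{lem:batch} includes $\omega$,
so $\E\,\varepsilon_2(\omega)\le se^{-t/6}$.

Now replace the real leakage by the simulation of Theorem~\ref{thm:prog}, and
then replace the triples in every round by independent uniform ones. The total
error is at most $(T+1)\varepsilon_1(\omega)+T\varepsilon_2(\omega)$. In the
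resulting experiment, the first stage does not depend on $y$, the bits opened
by multiplications are uniform, and the only other opened bits are the outputs
of $\C$. A simulator can thus sample the patterns and the whole transcript from
the inputs and outputs alone.

With suitable constants in $n$ and $t$ we have
$\E[2\varepsilon_1+\varepsilon_2]\le s2^{-2\kappa}$. By Markov's inequality,
$2\varepsilon_1(\omega)+\varepsilon_2(\omega)\le s2^{-\kappa}$ with probability
at least $1-2^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Evaluate on public bits the part of $\C$ that is computed from $x$ alone. Every
remaining AND gate is then a Linear instruction. The program has length $O(s)$,
uses no triples, and opens only the outputs. Apply Theorem~\ref{thm:prog} with
Lemma~\ref{lem:network}(b), and fix $\omega$ by Markov's inequality as above.
For $r=q$, condition (b) reads $(q+1)(q^2+q-1)>0$, that is,
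$p<(3-\sqrt5)/2$. For $r=1$ it reads $3q^2>1$.
\end{proof}

\gadget{Reversible gates.} The compiler of~\cite{LRR14} uses CNOT and Toffoli
gates. We can implement XOR by a CNOT whose control is discarded, AND by a
Toffoli gate with target $0$ whose controls are discarded, and COPY by a CNOT
with target $0$. Let every wire entering or leaving a gate leak with
probability $p'$. Each wire of $\overline\C$ corresponds to at most two wires
with the same value, and the other wires are constant. So this leakage can be
simulated from leakage of $\overline\C$ at rate $1-(1-p')^2$. For $p'=0.15$
that rate is $0.2775<p_0$.

\section{Limits on the leakage rate}
\label{sec:attack}

The next theorem assumes nothing about the encoding or the size of the circuit.

\begin{theorem}
\label{thm:attack}
Let $p>0.403$, or let $p>1-1/\sqrt3$ and allow leak-free random bits. There is
a constant $\gamma<1$, depending only on $p$, such that the following holds.
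Let a circuit with $S$ state wires start in a state that is arbitrarily
correlated with a uniform bit $y$, and run it for $T$ rounds on fixed inputs.
If $y$ can be guessed from the final state with error $\eta$, then it can be
guessed from the leakage with error at most $\eta+O(S\gamma^T)$.
\end{theorem}

\begin{corollary}
\label{cor:exact}
Under the same assumption on $p$, every $(p,\varepsilon)$-leakage-resilient
implementation of the memory $x\wedge y$ with $S\ge2$ state wires has
$\varepsilon=\Omega(1/\log S)$. Hence the threshold for general circuits lies
between $p_0$ and $0.403$. With leak-free random bits, the threshold for
circuits linear in the secret is exactly $1-1/\sqrt3$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:attack}]
Unroll the $T$ rounds. In this proof ``gate'' means an XOR or AND gate. A
\emph{variable} consists of a wire that is an initial state wire, an input, a
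constant, or the output of a gate or of RAND, together with all wires obtained
from it by COPY, NOT and passage to the next round. Any one of these wires
determines the others. A variable is \emph{hidden} if none of its wires leaks.

A \emph{chain} is a sequence of distinct variables $v_0,\dots,v_k$ in which
consecutive variables meet at a gate, $v_0$ contains an initial state wire, and
$v_k$ contains a final state wire.

\emph{Without a hidden chain, Eve learns $y$.} The joint distribution of $y$
and the variables is a product. One factor involves $y$ and the initial state,
one belongs to each gate, and the others involve single variables. Condition on
the leakage. Let $W$ be the set of hidden variables that can be reached from a
hidden initial variable through hidden variables. No factor involves both a
member of $W\cup\{y\}$ and a hidden variable outside $W$. If there is no hidden
chain, $W$ contains no final variable, so the final state is conditionally
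independent of $y$. Eve samples a final state from its conditional distribution
and guesses $y$ from the sample. In this case her guess is as good as one made
from the true final state. It remains to bound the probability of a hidden
chain by $O(S\gamma^T)$.

\emph{Counting chains.} Let $w(v)$ be the number of wires of $v$ that are
subject to leakage in the $T$ rounds. A chain is hidden with probability
$q^{\sum_iw(v_i)}$. Every gate lies within one round, so a chain contains a
state wire read in each of the rounds, and $\sum_iw(v_i)\ge T$. For any $q_1>q$
the probability is therefore at most $(q/q_1)^Tq_1^{\sum_iw(v_i)}$. In a
shortest hidden chain, consecutive gates are distinct. It thus suffices to find
$q_1>q$ for which the sum of $q_1^{\sum_iw(v_i)}$ over chains with distinct
consecutive gates is $O(S)$. We can then take $\gamma=q/q_1$.

Each gate has three \emph{terminals}, two for its inputs and one for its
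output. Define symmetric matrices $G$ and $V$, indexed by terminals. An entry
of $G$ is $1$ for distinct terminals of the same gate. An entry of $V$ is
$q_1^{w(v)}$ for distinct terminals that meet the same variable $v$. All other
entries are $0$. Let the vector $\mathbf a$ have entry $q_1^{w(v)}$ at each
terminal that meets an initial variable $v$, and $0$ elsewhere. Define
$\mathbf b$ in the same way for final variables. The sum in question is at most
\begin{equation}
\label{eq:walks}
S+\sum_{k\ge1}\mathbf a^{\mathsf T}G\,(VG)^{k-1}\mathbf b .
\end{equation}
A variable that meets $f\ge1$ input terminals has $w(v)\ge2f-1$, or
$w(v)\ge2f-2$ if it comes from a leak-free RAND gate. We will have $q_1<0.6$,
so $\|\mathbf a\|^2$ and $\|\mathbf b\|^2$ are $O(S)$.

Let $\Delta$ be diagonal, with entry $A$ at input terminals and $B$ at output
terminals. We will choose $A,B$ so that
\[
\|\Delta^{-1/2}G\Delta^{-1/2}\|\le1
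\qquad\text{and}\qquad
\|\Delta^{1/2}V\Delta^{1/2}\|\le\tau
\]
for a constant $\tau<1$. Then \eqref{eq:walks} is $O(S)$. Both matrices are
nonnegative and block diagonal, so it suffices to bound the largest eigenvalue
of each block. By the symmetry among input terminals, the blocks of a gate and
of a variable produced by a gate reduce to
\[
\begin{pmatrix}0&\sqrt{2/(AB)}\\ \sqrt{2/(AB)}&1/A\end{pmatrix}
\qquad\text{and}\qquad
q_1^{w(v)}\begin{pmatrix}0&\sqrt{fAB}\\ \sqrt{fAB}&(f-1)A\end{pmatrix}.
\]
The first has largest eigenvalue $1$ if $1/A+2/(AB)=1$. The eigenvalues of the
second are less than $1$ if
\begin{equation}
\label{eq:cond}
(f-1)A\,q_1^{2f-1}+fAB\,q_1^{4f-2}<1 .
\end{equation}
The block of any other variable has largest eigenvalue at most
$(f-1)Aq_1^{w(v)}$. So \eqref{eq:cond} covers these variables too, except for
leak-free random bits, which need $(f-1)Aq_1^{2f-2}<1$. For $q_1<0.6$, all
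these expressions decrease to $0$ as $f\ge2$ grows. It is therefore enough to
check $f=1$ and $f=2$, and a uniform $\tau<1$ follows.

If $p>0.403$, take $A=7/2$, $B=4/5$ and $q_1=0.597$. The left side of
\eqref{eq:cond} is $2.8q_1^2<0.998$ for $f=1$, and $3.5q_1^3+5.6q_1^6<0.999$
for $f=2$. If $p>1-1/\sqrt3$, take $A=3$, $B=1$ and $q<q_1<1/\sqrt3$. Then
$3q_1^2<1$ and $3q_1^3+6q_1^6<1/\sqrt3+2/9<1$, which gives all the required
inequalities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Let Eve send $x=0$ for $T$ rounds. The final state still determines $y$, since
one more round with $x=1$ would output it. By Theorem~\ref{thm:attack}, for
some $T=O(\log S)$ she guesses $y$ with probability at least $3/4$. Simulated
leakage is independent of $y$, so $T\varepsilon\ge1/4$. The remaining claims
follow from Theorems~\ref{thm:main} and~\ref{thm:linear}.
\end{proof}

\section{Discussion}

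For gates of fan-in two, the threshold for independent leakage lies between
$0.28$ and $0.403$. We have not determined it for general circuits. The gap is
almost entirely due to multiplication, since for linear computation the bounds
are $0.382$ and $0.403$, and they meet when random bits are leak-free. Closing
the gap requires either a better way to use a leaky AND gate or an attack that
exploits nonlinearity. The attack of Section~\ref{sec:attack} treats AND and
XOR alike.

Our results carry over to the noisy leakage model of Faust \textit{et
al.}~\cite{FRRTV10}, in which Eve sees every wire but each value is flipped
with some probability. Replacing the values that did not leak by random bits
turns leakage at rate $p$ into flips at rate $(1-p)/2$; this is a special case
of the reduction in~\cite{DDF14}. The compiler of Theorem~\ref{thm:main} thus
tolerates a flip probability of $0.36$. We make no claim about the correlated
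leakage models that~\cite{LRR14} also considers.

Finally, the result concerns the threshold and the asymptotic overhead, and the
hidden constants are very large. At $p=0.28$ the quantity $2q^2$ is only about
$1.04$, and our proof needs trees whose depth is in the hundreds. The compilers
of~\cite{BRT21,BNR25} remain the better choice at low leakage rates. It would
be useful to know how quickly the tolerated rate approaches $p_0$ as the size
of the networks grows.

\appendix

\section{Standard tools}
\label{sec:app}

Apart from the Chernoff and Hoeffding inequalities, the proofs use the
following published results.

\gadget{Branching processes}~\cite[Chapter~I]{AN72}. Let $(Z_i)$ be a
Galton--Watson process with $Z_0=1$, bounded offspring, and mean offspring
$\mu>1$. Its extinction probability is the smallest nonnegative fixed point of
the offspring generating function. The sequence $Z_i/\mu^i$ converges almost
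surely, and the limit is almost surely positive on the event of survival.

\gadget{Giant components}~\cite[Theorem~2 and Section~3]{BR15}. The
configuration multigraph with given degrees is obtained by attaching that many
half-edges to each vertex and pairing all half-edges uniformly at random. Let
$\mathcal D$ be a distribution on a finite set of positive integers that
satisfies the Molloy--Reed condition
$\E[\mathcal D(\mathcal D-1)]>\E[\mathcal D]$; this implies
$\Pr[\mathcal D\ge3]>0$. Then there are $\rho,\delta>0$ with the following
property. For every sequence of $M\ge1/\delta$ degrees from that set, with even
sum and with empirical distribution within $\delta$ of $\mathcal D$, the
configuration multigraph has a component of at least $\rho M$ vertices, except
with probability $e^{-\delta M}$.

\gadget{Leftover hash lemma}~\cite{HILL99}. Let $F$ be a random function with
$k$ output bits such that $\Pr[F(x)=F(x')]\le2^{-k}$ for all $x\ne x'$. Let $X$
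be independent of $F$ and uniform on a set of size at least $2^m$. Then
$(F,F(X))$ is within statistical distance $\frac12\,2^{(k-m)/2}$ of $F$
together with an independent uniform string.

\gadget{Fast polynomial arithmetic}~\cite[Chapters~8--10]{GG13}. Over any
field, evaluating a polynomial of degree $O(t)$ at $O(t)$ fixed distinct
points, and interpolating from such points, can be done with
$t(\log t)^{O(1)}$ additions and multiplications by constants, in depth
$(\log t)^{O(1)}$. Over $\F_{2^k}$, each of these operations is an
$\F_2$-linear map and takes $O(k^2)$ XOR gates.

\end{document}
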